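\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\df}{\stackrel{\triangle}{=}}

\title[Half-space splitting and correlation asymptotics]
{Half-space splitting and sharp asymptotics of correlations at high temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short nonperturbative proof of the Ornstein--Zernike formula for
the 2-point functions of self-avoiding walks, Bernoulli percolation and
finite-range Ising ferromagnets, and for all odd-odd Ising correlations.
It holds in every direction and in the whole high-temperature region, and it
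yields the analyticity and strict convexity of the equidecay profiles.
The renewal equation and the mass gap are both deduced from a comparison
between full-space and half-space susceptibilities. No coarse-graining, cone
points, path surgery or Ruelle operators are needed.
\end{abstract}

\maketitle

\section{Introduction}

The Ornstein--Zernike formula says that, above the critical temperature,
correlations decay like the Green function of a killed random walk. To prove
it one has to exhibit the walk, and to show that its step weights decay at a
strictly higher exponential rate than the correlations do. The second
property, the \emph{mass gap}, is the difficult one. We obtain both from a
Neumann series, for the three models considered by Campanino, Ioffe and
Velenik in~\cite{CIV04}.

Fix $d\ge2$, a finite symmetric set $\cV\subset\Z^d\setminus\{0\}$ which
generates $\Z^d$, and numbers $J_v=J_{-v}>0$, $v\in\cV$. An edge is a pair
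$e=uv$ with $v-u\in\cV$, and $J_e=J_{v-u}$. In the nearest-neighbor case
$\cV$ consists of the unit vectors and $J\equiv1$.

\medskip
\noindent\textbf{Self-avoiding walks.} Put $\tau_e=e^\beta J_e$. Then $G(x)$
is the sum of $\prod_{e\in\omega}\tau_e$ over the self-avoiding paths
$\omega:0\to x$, with $G(0)=1$. The critical value $\beta_c$ is the supremum
of those $\beta$ for which $G$ is summable.

\medskip
\noindent\textbf{Bernoulli bond percolation.} For $\beta>0$ the edges are
open independently, with probabilities $1-e^{-\beta J_e}$. Here
$G(x)=\PP(0\leftrightarrow x)$, and $\beta_c$ is the percolation threshold.

\medskip
\noindent\textbf{Ising model.} For $\beta>0$ the formal Gibbs weight is
$\exp(\beta\sum_eJ_e\sigma_e)$, where $\sigma_X\df\prod_{u\in X}\sigma_u$.
Below the uniqueness threshold $\beta_c$ we write $\langle\,\cdot\,\rangle$
for the Gibbs state, and $G(x)=\langle\sigma_0\sigma_x\rangle$.

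\medskip
From now on $\beta<\beta_c$ is fixed. In all three cases
\begin{equation}\label{eq:decay}
e^{-C|x|}\le G(x)\le Ce^{-c|x|}.
\end{equation}
The lower bound comes from keeping a single path. For self-avoiding walks the
upper bound follows by comparison with some $\beta'\in(\beta,\beta_c)$. For the
other two models it is the sharpness of the phase transition
\cite{AB,ABF,DT}. The only other facts about the models which we use without
proof are the Griffiths, FKG and BK inequalities.

The inverse correlation length is
$\xi(x)\df-\lim_{k}k^{-1}\log G(\lfloor kx\rfloor)$; the existence of the
limit will come out of the proof. Write $n_x=x/|x|$.

\begin{thm}\label{thm:OZ}
For each of the three models and every $\beta<\beta_c$, uniformly as
$|x|\to\infty$,
\[
G(x)=\frac{\Psi(n_x)}{|x|^{(d-1)/2}}\,e^{-\xi(n_x)|x|}\,(1+o(1)),
\]
where $\Psi$ and $\xi$ are strictly positive analytic functions on
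$\mathbb S^{d-1}$.
\end{thm}

The same argument describes the equidecay profile
$\mathbf U_\beta\df\{x:\xi(x)\le1\}$ and the Wulff shape
$\K_\beta\df\{s:(s,x)\le\xi(x)\text{ for all }x\in\R^d\}$.

\begin{thm}\label{thm:shape}
In the same setting, $\partial\K_\beta$ and $\partial\mathbf U_\beta$ are
analytic and strictly convex, and the Gaussian curvature of
$\partial\K_\beta$ is bounded away from zero.
\end{thm}

\begin{thm}\label{thm:odd}
For the Ising model with $\beta<\beta_c$, let $A,B\subset\Z^d$ be finite sets
of odd cardinality. Then, uniformly as $|x|\to\infty$,
\[
\langle\sigma_A\sigma_{B+x}\rangle
=\frac{\Psi^{A,B}(n_x)}{|x|^{(d-1)/2}}\,e^{-\xi(n_x)|x|}\,(1+o(1)),
\]
where $\Psi^{A,B}$ is strictly positive and analytic on $\mathbb S^{d-1}$.
\end{thm}

These statements are not new. Theorems~\ref{thm:OZ} and~\ref{thm:shape} were
proved in \cite{Io,CI,CIV03}, following the on-axis results of \cite{CC,CCC},
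and Theorem~\ref{thm:odd} is due to~\cite{CIV04}. In \cite{CI,CIV03,CIV04}
the mass gap comes from a coarse-graining of long connections, followed by
local surgery. In the Ising case the resulting pieces are dependent, and are
treated by the spectral theory of Ruelle operators. Ott and Velenik~\cite{OV}
later restored independence using ideas from perfect simulation~\cite{CFF}. A
self-contained account for self-avoiding walks and Ising models, which keeps
the coarse-graining and the surgery, is given in~\cite{AOV}.

The work closest to ours is that of D'Alimonte and Manolescu~\cite{DM}. They
replace the skeleton calculus by a slice-by-slice exploration of a planar
random-cluster connection, conditioned to reach a distant half-plane, and they
obtain renewals from mixing estimates for its future inside a cone. They also
point out that their strategy should apply in any dimension at fixed
temperature. We share with them the idea of exploring in the order of height.
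Their uniformity near $\beta_c$, and the pathwise results of the papers above,
are outside our scope.

\medskip
Our argument is as follows. Whenever the connection reaches a record height,
its continuation dominates a fixed half-space function $g_\circ$, whatever the
past. We subtract $g_\circ$. What is left has felt the past, so it has paid an
extra exponential price by the time it reaches a new record, and there we
subtract $g_\circ$ again. Cutting a connection at its lowest point shows that
each subtraction removes a fixed fraction of the tilted susceptibility. The
resulting series therefore converges geometrically, and this gives the mass
gap. We never have to describe a typical long connection.

The ingredients have well-known ancestors. The subtraction is the splitting
of Athreya--Ney and Nummelin \cite{AN,Nu}. Repeated attempts to regenerate at
record heights are standard for walks in random environments~\cite{SZ}. The
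cut at the lowest point goes back to Hammersley and Welsh~\cite{HW}.

\subsection*{Road-map to the paper}
Section~\ref{sec:renewal} deduces Theorems~\ref{thm:OZ} and~\ref{thm:shape}
from a pair of linear equations, which we call a splitting.
Section~\ref{sec:lines} constructs a splitting for self-avoiding walks and
Ising models together. Theorem~\ref{thm:odd} follows in
Section~\ref{sec:odd}, and percolation is treated in Section~\ref{sec:perc}.

\section{Renewal structure and local limit analysis}\label{sec:renewal}

For a function $\phi$ on $\Z^d$ put $\hat\phi(s)=\sum_x\phi(x)e^{(s,x)}$. Let
$\K$ be the closure of the convex set $\{s\in\R^d:\hat G(s)<\infty\}$. It is
symmetric, and by~\eqref{eq:decay} it is a compact neighborhood of the origin.
Fix $t\in\partial\K$ and define
\[
h(x)\df(t,x),\qquad \HH\df\{x\in\Z^d:h(x)\ge0\},\qquad R\df\max_{v\in\cV}h(v).
\]
We call $h$ the height. If $0\le\theta<1$, then $\theta t$ is an interior
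point of $\K$, so that
\begin{equation}\label{eq:interior}
\sum_xG(x)\,e^{\theta h(x)+\epsilon|x|}<\infty
\qquad\text{for some }\epsilon=\epsilon(\theta)>0 .
\end{equation}
The constants $c,C$ may depend on the model and on $t,A,B$.

We use matrices indexed by a countable set of \emph{states}. Their entries are
functions on $\Z^d$, multiplied by convolution. The norms
\[
\|T\|_\epsilon\df\sup_\alpha\sum_{\alpha'}\sum_y
|T_{\alpha\alpha'}(y)|\,e^{h(y)+\epsilon|y|},\qquad\epsilon\ge0,
\]
are submultiplicative. We say that $T$ is \emph{fast} if
$\|T\|_\epsilon<\infty$ for some $\epsilon>0$. This also applies to rows,
columns and single functions. Let $\one$ be the column with all entries equal
to $\delta_0$.

A \emph{splitting} at $t$ is a pair of identities
\begin{equation}\label{eq:split}
g=\one*g_\circ+T*g+r,\qquad g_\circ=L*g+r_\circ ,
\end{equation}
between nonnegative functions $g_\circ,r_\circ$, columns $g,r$, a row $L$ and
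a square matrix $T$, with the following three properties.

\smallskip
\textbf{A)} $T$, $L$, $r$ and $r_\circ$ are fast.

\textbf{B)} For some $M<\infty$, we have
$\hat g_\alpha(\theta t)\le M\hat g_\circ(\theta t)$ for all states $\alpha$
and all $\theta\in[0,1)$.

\textbf{C)} One of the $g_\alpha$ equals $G$, $r_\circ(0)>0$, and the support
of $\sum_\alpha L_\alpha$ generates the group $\Z^d$.

\smallskip\noindent
In Sections~\ref{sec:lines} and~\ref{sec:perc} we construct a splitting at
every $t\in\partial\K$. Here we draw the consequences.

\begin{lem}[Mass gap]\label{lem:gap}
Given a splitting, there is a fast function $f\ge\sum_\alpha L_\alpha$ with
$\hat f(0)<1$ such that every $g_\alpha$ has the form
\begin{equation}\label{eq:form}
b+a*U,\qquad U\df\sum_{n\ge0}f^{*n},\qquad a,b\text{ fast and summable},
\end{equation}
with $a,b\ge0$ and $a\not\equiv0$.

The form \eqref{eq:form}, with the same $f$ and with real $a,b$, also holds
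for any real solution $(g,g_\circ)$ of~\eqref{eq:split} with the same $T,L$
and other fast $r,r_\circ$, provided its entries are uniformly bounded in
$\ell^1(\Z^d)$.
\end{lem}

\begin{proof}
Let $s=\theta t$ with $0\le\theta<1$. Since $r_\circ\le g_\circ\le G$, we have
$0<\hat g_\circ(s)<\infty$. The column $\psi=\hat g(s)/\hat g_\circ(s)$
satisfies $1\le\psi\le M$ and
\[
\hat T(s)\psi\le\psi-1\le(1-1/M)\,\psi .
\]
Hence the row sums of $\hat T(s)^n$ are at most $M(1-1/M)^n$. By Fatou's lemma
this remains true at $s=t$, so we can fix $n$ with $\|T^{*n}\|_0<1$. Take
$\epsilon>0$ with $\|T\|_\epsilon<\infty$. By H\"older's inequality,
\[
\|T^{*n}\|_{\lambda\epsilon}\le\|T^{*n}\|_0^{1-\lambda}\,
\|T\|_\epsilon^{n\lambda}<1
\]
for small $\lambda>0$. Therefore $Q\df\sum_{j\ge0}T^{*j}$ is fast, and so is
$f\df L*Q*\one\ge L*\one$.

Taking $s=0$ above shows that $T$ has spectral radius less than one on columns
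which are uniformly bounded in $\ell^1$. The row $L$ acts boundedly on such
columns, since $\hat L(0)\psi\le1$. Thus any solution as in the statement
satisfies
\[
g=Q*\one*g_\circ+Q*r,\qquad g_\circ=f*g_\circ+b_\circ,\qquad
b_\circ\df r_\circ+L*Q*r .
\]
For the splitting itself $b_\circ\ge0$ and $b_\circ(0)>0$, so summing the
second identity over $\Z^d$ gives $\hat f(0)<1$. Hence $g_\circ=b_\circ*U$ for
every solution, and the first identity gives~\eqref{eq:form}.
\end{proof}

The rest of this section is classical; compare \cite{NS,Io,CIV04}.

Write $G=b+a*U$. For real $s$ near $t$ the functions $\hat a,\hat b,\hat f$
are analytic and $\hat a>0$. So $\hat G(s)<\infty$ if and only if
$\hat f(s)<1$. As $t\in\partial\K$, this forces $\hat f(t)=1$. Since $\hat f$
is convex and $\hat f(0)<1$, we have $\nabla\hat f(t)\ne0$. By~\textbf{C}, the
Hessian $\sum_yf(y)e^{(t,y)}\,y\otimes y$ is positive definite. Thus, near
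$t$, $\partial\K$ is the analytic hypersurface $\{\hat f=1\}$, and its
principal curvatures are positive.

This holds at every $t\in\partial\K$. Hence $\K$ is strictly convex, and its
Gauss map is an analytic diffeomorphism onto $\mathbb S^{d-1}$. We denote the
inverse map by $n\mapsto s(n)$.

\begin{lem}\label{lem:llt}
Let $\Gamma$ be of the form~\eqref{eq:form}. Then, as $|x|\to\infty$,
uniformly for $s(n_x)$ in a neighborhood of $t$,
\[
\Gamma(x)=|x|^{-(d-1)/2}\,e^{-(s(n_x),x)}
\bigl(\kappa(n_x)\,\hat a(s(n_x))+o(1)\bigr),
\]
where $\kappa$ is strictly positive and analytic.
\end{lem}

\begin{proof}
Put $P=(\delta_0+f)/2$, so that $U=\frac12\sum_{n\ge0}P^{*n}$. The support of
$P$ contains $0$ and generates $\Z^d$. Hence, for real $s$ near $t$ and
$k\in[-\pi,\pi]^d$,
\[
|\hat P(s+ik)|\le\hat P(s)\,e^{-c|k|^2}.
\]
By Fourier inversion,
\begin{equation}\label{eq:fourier}
u_n(x)\df e^{(s,x)}\,(a*P^{*n})(x)=\int_{[-\pi,\pi]^d}
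\hat a(s+ik)\,\hat P(s+ik)^n\,e^{-i(k,x)}\,\frac{dk}{(2\pi)^d}.
\end{equation}
Let $s\in\partial\K$ be near $t$. Then $P(y)e^{(s,y)}$ is a probability
distribution, with mean $\mu=\nabla\hat P(s)\neq0$ and positive definite
covariance $\Sigma$. Let $\varphi$ be the centered Gaussian density with
covariance $\Sigma$. The substitution $k\mapsto k/\sqrt n$ and dominated
convergence give, uniformly in $x$ and $s$,
\begin{equation}\label{eq:lclt}
u_n(x)=n^{-d/2}\Bigl(\hat a(s)\,
\varphi\Bigl(\frac{x-n\mu}{\sqrt n}\Bigr)+o(1)\Bigr),\qquad n\to\infty .
\end{equation}
Next apply~\eqref{eq:fourier} at $s+\lambda$, where $\lambda$ has length
$c/\sqrt n$ and points along $x-n\mu$. Since
$\log\hat P(s+\lambda)\le(\lambda,\mu)+C|\lambda|^2$, we obtain
\begin{equation}\label{eq:tail}
|u_n(x)|\le Cn^{-d/2}\,e^{-c|x-n\mu|/\sqrt n},\qquad n\ge1 .
\end{equation}

Now take $s=s(n_x)$. As $\mu$ is an outer normal to $\K$ at $s$, we have
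$x=N\mu$ with $N=|x|/|\mu|$. Both $u_0(x)$ and $e^{(s,x)}b(x)$ are
$O(e^{-c|x|})$, because $a$ and $b$ are fast. By~\eqref{eq:tail}, the $n\ge1$
with $|n-N|>N/2$ contribute $O(e^{-c\sqrt N})$ to $\sum_nu_n(x)$. For the
remaining ones write $n=N+v\sqrt N$, so that
$|u_n(x)|\le CN^{-d/2}e^{-c|v|}$. By~\eqref{eq:lclt} they form a Riemann sum
of mesh $N^{-1/2}$, and
\[
e^{(s,x)}\Gamma(x)=N^{-(d-1)/2}
\Bigl(\frac{\hat a(s)}2\int_\R\varphi(v\mu)\,dv+o(1)\Bigr).
\]
This is the claim, with
$\kappa=\frac12(|\mu|/2\pi)^{(d-1)/2}
\bigl((\mu,\Sigma^{-1}\mu)\det\Sigma\bigr)^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:OZ} and~\ref{thm:shape}]
Apply Lemma~\ref{lem:llt} to $G$, and cover $\partial\K$ by finitely many of
the neighborhoods. The local prefactors are positive and analytic. They agree
on overlaps, being limits of the same quantity, and so they define $\Psi$. The
resulting formula shows that $\xi(x)$ exists and equals $(s(n_x),x)$. Thus
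$\xi$ is analytic away from $0$ and is the support function of $\K$, that is,
$\K=\K_\beta$. The curvature is bounded below by compactness. Finally,
$\partial\mathbf U_\beta$ is a regular level set of $\xi$. It contains no
segment, since otherwise $\K$ would have two different normals at one point.
\end{proof}

\section{Splitting of self-avoiding walks and Ising random lines}
\label{sec:lines}

\subsection*{The weights}
We first derive the random-line representation \cite{Ai,PV} in a form which
generates the line one step at a time. Let $\Delta_u$ be the set of edges
at~$u$. Below, $F$ is an arbitrary set of deleted edges, and constants never
depend on~$F$.

Consider the Ising model and fix an odd set $B$. Put $\tau_e=\tanh\beta J_e$.
Order $\cV$, and let $\Delta_{uv}$ consist of the edges $uv'$ with
$v'-u\le v-u$. Let $\langle\,\cdot\,\rangle_F$ be the infinite-volume state
with free boundary conditions and with zero couplings on $F$. For a finite set
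of edges $\Delta$ define
\begin{equation}\label{eq:rho}
\rho_F(\Delta)\df
\Bigl\langle\prod_{e\in\Delta\setminus F}(1+\tau_e\sigma_e)
\Bigr\rangle_{F\cup\Delta}^{-1}.
\end{equation}
Put $G^B_F(u,x)=\langle\sigma_u\sigma_{B+x}\rangle_F$. The step weights and
the terminal weights are
\[
k_F(u,v)\df 1_{\{uv\notin F\}}\,\tau_{uv}\,\rho_F(\Delta_{uv}),\qquad
\ell^B_F(u,x)\df\rho_F(\Delta_u)\,G^B_{F\cup\Delta_u}(u,x).
\]
We omit the superscript when $B=\{0\}$.

For self-avoiding walks we use the last two formulas with $B=\{0\}$,
$\Delta_{uv}=\Delta_u$ and $\rho\equiv1$. Here $G_F(u,x)$ is the total weight
of the self-avoiding paths $u\to x$ which use no edge of $F$.

In both models,
\begin{equation}\label{eq:step}
G^B_F(u,x)=\ell^B_F(u,x)+\sum_{v\in u+\cV}k_F(u,v)\,G^B_{F\cup\Delta_{uv}}(v,x).
\end{equation}
For walks this is the decomposition according to the first step. For the Ising
model in a finite volume, let
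$Z(F)=\sum_\sigma\prod_{e\notin F}(1+\tau_e\sigma_e)$, so that
$\rho_F(\Delta)=Z(F\cup\Delta)/Z(F)$. Insert the identity
\[
\prod_{e\in\Delta_u\setminus F}(1+\tau_e\sigma_e)
=1+\sum_{v:\,uv\notin F}\tau_{uv}\sigma_u\sigma_v
\prod_{e\in\Delta_u\setminus(F\cup\Delta_{uv})}(1+\tau_e\sigma_e)
\]
into the sum defining $\langle\sigma_u\sigma_{B+x}\rangle_F$. This
gives~\eqref{eq:step}, which then passes to the infinite-volume limit.

For a path $\gamma=(\gamma_0,\dots,\gamma_n)$, $n\ge0$, set
\[
\Delta(\gamma)\df\bigcup_{i=1}^n\Delta_{\gamma_{i-1}\gamma_i},\qquad
q_F(\gamma)\df\prod_{i=1}^n
k_{F\cup\Delta(\gamma_0,\dots,\gamma_{i-1})}(\gamma_{i-1},\gamma_i).
\]
Under concatenation,
$q_F(\gamma\amalg\eta)=q_F(\gamma)\,q_{F\cup\Delta(\gamma)}(\eta)$. Let $E^-$
be the set of edges with at least one endpoint outside $\HH$.

\begin{lem}\label{lem:weights}
In both models the following hold.
\begin{enumerate}
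\item[(i)] \emph{Monotonicity.} $G_F$ decreases with $F$, while $\ell_F$
increases with $F$. The weight $k_F(u,v)$ increases with $F$ as long as
$uv\notin F$. Moreover, $c\le k_F(u,v)\le C$ for $uv\notin F$,
$\ell_F(u,u)\ge c$, and $0\le\ell^B_F(u,x)\le1_{\{u\in B+x\}}$.
\item[(ii)] \emph{BK-type bound.}
$\sum_{\gamma:u\to y}q_F(\gamma)\le CG(y-u)$.
\item[(iii)] \emph{Representation.}
$G^B_F(u,x)=\sum_y\sum_{\gamma:u\to y}
q_F(\gamma)\,\ell^B_{F\cup\Delta(\gamma)}(y,x)$.
\item[(iv)] \emph{Mixing.} There is $\nu\in(0,\frac12)$ such that, if
$u\in\HH$ and $F,F'$ coincide outside $E^-$, then
\[
|k_F(u,v)-k_{F'}(u,v)|+|\ell^B_F(u,x)-\ell^B_{F'}(u,x)|\le Ce^{-\nu h(u)} .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is obvious for walks. For the Ising model expand the product
in~\eqref{eq:rho}. By Griffiths' inequalities, $\rho_F(\Delta)$ increases with
$F$ and lies in $[2^{-|\Delta|},1]$, and $G_F$ decreases with $F$. Also,
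$G^B_{F\cup\Delta_u}(u,x)=0$ unless $u\in B+x$, because the spin at $u$ is
then decoupled.

Iterate~\eqref{eq:step} $n$ times with $B=\{0\}$ and drop the nonnegative
remainder. Since $\ell_F(y,y)\ge c$ and $G_F(u,y)\le G(y-u)$, letting
$n\to\infty$ gives (ii). In particular, the total $q_F$-weight of the paths
from $u$ is finite. For any $B$, the remainder after $n$ iterations is at most
$C$ times the weight of the paths of length $n$. It therefore tends to zero,
which is (iii).

By (i), it suffices to prove (iv) when $h(u)>R$. Then $F$ and $F'$ agree on
$\Delta_u$, which settles the case of walks. For the Ising model we use an
observation of Lebowitz~\cite{Le}. Put $S_X=\sum_{w\in X}\sigma_w$. The
functions $S_X\pm\sigma_X$ are increasing. Adding the FKG inequalities for the
pairs $(S_X+\sigma_X,S_e-\sigma_e)$ and $(S_X-\sigma_X,S_e+\sigma_e)$, and
using Griffiths' inequalities, we get
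\[
0\le\mathrm{Cov}(\sigma_X,\sigma_e)\le\mathrm{Cov}(S_X,S_e)
\le\sum_{w\in X}\sum_{z\in e}G(z-w).
\]
This holds in any finite volume with free boundary conditions and couplings
between $0$ and $\beta J$. The covariance on the left is the derivative of
$\langle\sigma_X\rangle$ in the coupling on $e$. Interpolating between the two
sets of couplings, we obtain
\[
|\langle\sigma_X\rangle_{F\cup\Delta}-\langle\sigma_X\rangle_{F'\cup\Delta}|
\le C\sum_{w\in X}\ \sum_{z:\,h(z)<R}G(z-w).
\]
By~\eqref{eq:decay}, this is at most $Ce^{-\nu h(u)}$ when $X$ lies within a
bounded distance of $u$. Only such $X$ occur in $k_F(u,v)$, and in
$\ell^B_F(u,x)$ when $u\in B+x$. This proves (iv).
\end{proof}

\subsection*{The two identities}
A state is a pair $\alpha=(F,W)$, where $F\subset E^-$ is finite, and
$W\supset\HH$ is either $\Z^d$ or a lattice translate of $\HH$. Define
\begin{equation}\label{eq:galpha}
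g^B_\alpha(x)\df\sum_y\sum_{\substack{\gamma:0\to y\\ \gamma\subset W}}
q_F(\gamma)\,\ell^B_{F\cup\Delta(\gamma)}(y,x),
\qquad g^B_\circ\df g^B_{(\emptyset,\HH)} .
\end{equation}
By Lemma~\ref{lem:weights}, these functions are uniformly bounded in $\ell^1$,
and
\[
g^B_{(F,\Z^d)}=G^B_F(0,\cdot\,),\qquad g_\alpha\le G=g_{(\emptyset,\Z^d)} .
\]

Call $j\ge1$ a \emph{record} of $\gamma$ if $h(\gamma_j)>h(\gamma_i)$ for all
$i<j$. Let $j$ be a record of a path in~\eqref{eq:galpha}, and put
$y=\gamma_j$. Every edge deleted so far has an endpoint strictly below $y$.
Therefore
\[
\alpha'=\bigl((F\cup\Delta(\gamma_0,\dots,\gamma_j))-y,\ W-y\bigr)
\]
is again a state, which we call the state at time $j$. Summing over all
continuations of $(\gamma_0,\dots,\gamma_j)$ produces the factor
$g^B_{\alpha'}(x-y)$.

Cut each path contributing to $g^B_\circ$ at its first record. This gives
\[
g^B_\circ=L*g^B+r^B_\circ .
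\]
Here $L_{\alpha'}(y)$ is the $q_\emptyset$-weight of the paths $0\to y$ in
$\HH$ which end at their first record, in state $\alpha'$. The remainder
$r^B_\circ$ collects the paths without records.

Next, write the contribution of a path $\gamma$ of length $n$ to
$g^B_\alpha(x)$ as $p_1\cdots p_{n+1}$. For $i\le n$, the factor $p_i$ is the
$i$-th step weight times $1_{\{\gamma_i\in W\}}$, and $p_{n+1}$ is the terminal
weight. Let $p_i^\circ$ be the same factors for the state $(\emptyset,\HH)$.
Then
\begin{equation}\label{eq:telescope}
p_1\cdots p_{n+1}=p^\circ_1\cdots p^\circ_{n+1}
+\sum_{i=1}^{n+1}p^\circ_1\cdots p^\circ_{i-1}\,(p_i-p_i^\circ)\,
p_{i+1}\cdots p_{n+1}.
\end{equation}
The $i$-th term vanishes unless $\gamma_{i-1}\in\HH$, and in that case
\begin{equation}\label{eq:defect}
|p_i-p^\circ_i|\le Ce^{-\nu h(\gamma_{i-1})},\qquad
p_i\ge p_i^\circ\quad\text{if }i\le n\text{ or }B=\{0\}.
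\end{equation}
Indeed, if the $i$-th step leaves $\HH$, then $p_i^\circ=0$ and
$h(\gamma_{i-1})<R$. A step inside $\HH$ uses no edge of $F$. For such a step,
and for the terminal weight, parts (i) and (iv) of Lemma~\ref{lem:weights}
apply.

In the $i$-th term of~\eqref{eq:telescope}, cut $\gamma$ at its first record
$j\ge i$. Summing over $\gamma$ and $i$ gives
\[
g^B=\one*g^B_\circ+T*g^B+r^B .
\]
Here $r^B$ collects the terms for which there is no such record. The entry
$T_{\alpha\alpha'}(y)$ is the sum of
\begin{equation}\label{eq:piece}
p^\circ_1\cdots p^\circ_{i-1}\,(p_i-p_i^\circ)\,p_{i+1}\cdots p_j
\end{equation}
over $1\le i\le j$ and over the paths $(\gamma_0,\dots,\gamma_j):0\to y$ for
which $j$ is the first record not smaller than $i$, and the state at time $j$
is $\alpha'$.

Note that $T$ and $L$ are nonnegative and do not depend on $B$. For $B=\{0\}$
the remainders are nonnegative too. We now check \textbf{A} for every $B$, and
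\textbf{B} and \textbf{C} for $B=\{0\}$.

\subsection*{Property A}
The paths contributing to $L$ and $r^B_\circ$ end at height at most $R$. So
both are fast, by Lemma~\ref{lem:weights}(i),(ii) and~\eqref{eq:decay}. The
terms of $r^B_\alpha(x)$ with $i=n+1$ contribute at most
$C\sum_{u\in B+x}G(u)e^{-\nu h(u)}$ in absolute value, and this is fast
by~\eqref{eq:interior}.

Let $\Phi_\alpha(y)$ be the sum of~\eqref{eq:piece} over all $1\le i\le j$ and
all paths $(\gamma_0,\dots,\gamma_j):0\to y$ with no record in $[i,j)$. It
bounds $\sum_{\alpha'}T_{\alpha\alpha'}(y)$, and
$\sum_{y\in B+x}\Phi_\alpha(y)$ bounds the remaining terms of $r^B_\alpha(x)$.
It is thus enough to show that the column $\Phi$ is fast.

Put $u=\gamma_{i-1}$ and $v=\gamma_i$, and let $w$ be the first highest point
of $(\gamma_0,\dots,\gamma_{i-1})$. Then $h(y)\le h(w)+R$. Apply
Lemma~\ref{lem:weights}(ii) to the pieces $v\to y$, $w\to u$ and $0\to w$, in
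this order, and apply~\eqref{eq:defect} to the step $uv$. This gives
\[
\Phi_\alpha(y)\le C\sum_{w:\,h(y)\le h(w)+R}\ \sum_u\sum_{v\in u+\cV}
G(w)\,G(u-w)\,e^{-\nu h(u)}\,G(y-v).
\]
Adding the nonnegative number $\nu(h(w)+R-h(y))$ to $h(y)-\nu h(u)$, we find
\[
h(y)-\nu h(u)\le(1-\nu)h(w)+(1-2\nu)h(u-w)+(1-\nu)h(y-u)+\nu R .
\]
All three coefficients lie in $(0,1)$. Hence $\|\Phi\|_\epsilon$ is at most a
constant times a product of three sums of the form~\eqref{eq:interior}, and it
is finite for small $\epsilon$.

\subsection*{Property B}
Let $s=\theta t$ with $0\le\theta<1$; the constants below do not depend on
$\theta$. Since $g_\alpha\le G$, we must show that
$\hat G(s)\le C\hat g_\circ(s)$. For $\gamma:u\to x$ write
$\bar q_F(\gamma)=q_F(\gamma)\ell_{F\cup\Delta(\gamma)}(x,x)$. Let
$G^+=G_{E^-}(0,\cdot\,)$ be the half-space 2-point function.

Cut a path $0\to x$ at the first time it attains its minimal height. We get
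$\gamma:0\to y$ with $h(y)\le0$, followed by $\eta:y\to x$ inside $y+\HH$. As
$\eta$ uses no edge of $y+E^-$, Lemma~\ref{lem:weights}(i),(iii) give
\[
\sum_\eta\bar q_{\Delta(\gamma)}(\eta)
\le\sum_\eta\bar q_{\Delta(\gamma)\cup(y+E^-)}(\eta)
=G_{\Delta(\gamma)\cup(y+E^-)}(y,x)\le G^+(x-y).
\]
Summing over $\gamma$, $y$ and $x$, and using $e^{(s,y)}\le1$, we obtain
\begin{equation}\label{eq:half}
\hat G(s)\le C\,\hat G(0)\,\hat G^+(s).
\end{equation}

For walks $G^+=g_\circ$, and we are done. For the Ising model,
Lemma~\ref{lem:weights}(i),(iv) show, factor by factor, that every path
$\gamma=(\gamma_0,\dots,\gamma_n)$ in $\HH$ satisfies
\[
\bar q_\emptyset(\gamma)\ge e^{-CY(\gamma)}\,\bar q_{E^-}(\gamma),\qquad
Y(\gamma)\df\sum_{i=0}^ne^{-\nu h(\gamma_i)} .
\]
Let $\E_s$ be the expectation for the probability measure
$\bar q_{E^-}(\gamma)e^{(s,\gamma_n)}/\hat G^+(s)$ on paths in $\HH$ starting
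at~$0$. Cutting the path at $\gamma_i=u$ and using~\eqref{eq:half}, we get
\[
\E_sY\le\frac{C\hat G(s)}{\hat G^+(s)}\sum_{u\in\HH}G(u)\,e^{(\theta-\nu)h(u)}
\le C\hat G((1-\nu)t)<\infty .
\]
By Jensen's inequality and~\eqref{eq:half},
$\hat g_\circ(s)\ge\hat G^+(s)\,e^{-C\E_sY}\ge c\,\hat G(s)$.

\subsection*{Property C}
We have $G=g_{(\emptyset,\Z^d)}$, and the path of length zero gives
$r_\circ(0)>0$. Each of the paths
\begin{equation}\label{eq:short}
(0,v),\qquad(0,v',v'+v),\qquad v,v'\in\cV,\quad h(v)>0=h(v'),
\end{equation}
contributes a positive weight to $L$. The group generated by their endpoints
contains $\cV$, so it is $\Z^d$. This completes the construction of the
splitting for self-avoiding walks and Ising models.

\section{Odd-odd correlations}\label{sec:odd}

The set $B$ has already been absorbed into the terminal weight. The set $A$
can be traded for finitely many deleted edges.

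\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Fix $t\in\partial\K$. By Section~\ref{sec:lines} and the second part of
Lemma~\ref{lem:gap}, every $g^B_\alpha$ has the form~\eqref{eq:form}.

Join $0$ to each site of $A$ by a path. Pick $v\in\cV$ with $h(v)>0$, and
also join $0$ to $z=nv$ by the straight path. Let $D$ be the sum modulo $2$ of
all these paths. Since $|A|$ is odd,
\[
\sigma_A=\sigma_z\prod_{e\in D}\sigma_e
=\sigma_z\prod_{e\in D}\frac{1-(1-\tau_e\sigma_e)}{\tau_e}.
\]
We fix $n$ so large that $D-z\subset E^-$. The factor $1-\tau_e\sigma_e$ is
proportional to $e^{-\beta J_e\sigma_e}$, so inserting it deletes the
edge~$e$. Expanding the product, we find real constants $c_F$, independent
of~$x$, such that
\[
\langle\sigma_A\sigma_{B+x}\rangle
=\sum_{F\subset D}c_F\,\langle\sigma_z\sigma_{B+x}\rangle_F
=\sum_{F\subset D}c_F\,g^B_{(F-z,\Z^d)}(x-z).
\]
The form~\eqref{eq:form} is preserved by translations and by finite linear
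combinations. So Lemma~\ref{lem:llt} applies. Covering $\partial\K$ as before,
we get, uniformly as $|x|\to\infty$,
\[
\langle\sigma_A\sigma_{B+x}\rangle
=|x|^{-(d-1)/2}\,e^{-\xi(x)}\bigl(\Psi^{A,B}(n_x)+o(1)\bigr),
\]
with $\Psi^{A,B}$ analytic on $\mathbb S^{d-1}$. Finally, as $|A|$ and $|B|$
are odd, Griffiths' second inequality gives
\[
\langle\sigma_A\sigma_{B+x}\rangle\ge G(x)\prod_{y\in A}G(y)\prod_{y\in B}G(y).
\]
Hence $\Psi^{A,B}\ge c\Psi>0$.
\end{proof}

\section{Splitting of percolation clusters}\label{sec:perc}

For percolation we take $g_\circ(x)=\PP(0\leftrightarrow x\text{ in }\HH)$. No
mixing estimate is needed. On the other hand, a cluster may cross a level at
several places, and we have to wait until these are close together.

\subsection*{The two identities}
Let $D$ and $S$ be disjoint sets of \emph{dead} and \emph{active} sites, and
put
\[
g_{(D,S)}(x)\df\PP(S\leftrightarrow x\text{ in }\Z^d\setminus D).
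\]
To \emph{explore} a region $\Lambda$ from a set $S'\subset S\cap\Lambda$ is to
reveal the set $\cC$ of sites connected to $S'$ in $\Lambda\setminus D$,
together with the edges touching $\cC$. The sites of $\cC$ then become dead.
The new active sites are those outside $D\cup\cC$ which were already active,
or which are joined to $\cC$ by an open edge.

The cluster of $S$ off $D$ is the disjoint union of $\cC$ and the cluster of
the new active set off the new dead set. The latter cluster uses only
unrevealed edges.

We shall choose a small $\epsilon>0$, then a large $l\ge R$, and then a
large~$m$. A state is a pair $(D,S)$ of disjoint sets with
\[
0\in S\subset\{h\le0\},\qquad\operatorname{diam}S\le m,\qquad D\subset\{h<0\},
\]
where $D$ is finite, or is the union of a finite set and a lattice translate
of $\{h<0\}$. Starting from a state $\alpha$, we proceed in stages.

\smallskip\noindent
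\textsc{Stage} $0$. Explore $\HH$ from $\{0\}$. Call the revealed set $\cC_0$
and the new pair $(D_0,S_0)$. Put $H_j=\max_{\cC_0}h+(j-1)l$ for $j\ge1$.

\smallskip\noindent
\textsc{Stage} $j\ge1$. Explore $\{h\le H_j\}$ from $S_{j-1}$. Call the
revealed set $\cC_j$ and the new pair $(D_j,S_j)$.

\smallskip\noindent
Then $\PP(x\in\cC_0)=g_\circ(x)$ and $S_0\subset\{h\le0\}$. For $j\ge1$,
\begin{equation}\label{eq:levels}
D_j\subset\{h\le H_j\},\qquad S_j\subset\{H_j<h\le H_j+R\}.
\end{equation}
Let $N$ be the first $j\ge1$ for which $S_j$ is empty or has diameter at
most~$m$. It is a.s.\ finite, because all clusters are finite. If
$S_N\neq\emptyset$, let $y$ be its highest site, with ties broken
lexicographically. By~\eqref{eq:levels}, $\alpha'=(D_N-y,S_N-y)$ is a state.
Let $T_{\alpha\alpha'}(y)$ be the probability of this outcome, and let
$r_\alpha(x)=\PP(x\in\cC_1\cup\dots\cup\cC_N)$. This gives the first identity
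in~\eqref{eq:split}.

For the second identity, omit Stage $0$ and start from
$(D_0,S_0)=(\{h<0\},\{0\})$, with $H_j=(j-1)l$. Since
$g_{(D_0,S_0)}=g_\circ$, the same definitions now produce $L$ and $r_\circ$.

\subsection*{Property A}
We use a Lyapunov function. For a finite set $X$ put
\[
V_1(X)\df\sum_{u\in X}e^{h(u)+\epsilon|u|},\qquad
V_2(X)\df\sum_{u,v\in X}e^{h(u)+\epsilon|u|+\epsilon|u-v|}\ \ge V_1(X).
\]
It suffices to prove that, for both explorations and uniformly in the initial
state,
\begin{equation}\label{eq:goal}
\E\Bigl[V_1(S_N)+\sum_{j=1}^NV_1(\cC_j)\Bigr]\le C .
\end{equation}
Let $\mathcal F_j$ be the information revealed up to Stage $j$.

\smallskip
\emph{The first stage.} Each $u\in\cC_1\cup S_1$ has $h(u)\le H_1+R$. It is
also connected, off $D_0$, to a site of $S_0\subset\{h\le0\}$. Therefore
\begin{equation}\label{eq:first}
\E\Bigl[\sum_{u\in\cC_1\cup S_1}e^{\frac32h(u)}\Bigm|\mathcal F_0\Bigr]
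\le e^{\frac34(H_1+R)}\,|S_0|\,\hat G(\tfrac34t).
\end{equation}
Let $\varrho$ be the largest norm of a site connected to $\{|u|\le m\}$.
By~\eqref{eq:decay}, $\E e^{12\epsilon\varrho}<\infty$ as soon as $\epsilon$ is
below a threshold which does not depend on $m$. Moreover,
$|S_0|\le(2\varrho+1)^d$ and $\E e^{\frac78H_1}\le\hat G(\frac78t)$. By
H\"older's inequality, the right side of~\eqref{eq:first} has bounded
expectation. Now
\[
V_1(\cC_1)+V_2(S_1)\le Ce^{4\epsilon\varrho}
\Bigl(\sum_{u\in\cC_1\cup S_1}e^{\frac32h(u)}\Bigr)^{2/3},
\]
so a second application of H\"older's inequality gives
\begin{equation}\label{eq:start}
\E\bigl[V_1(\cC_1)+V_2(S_1)\bigr]\le C .
\end{equation}

\smallskip
\emph{The later stages.} Let $j\ge1$. We claim that, with $C$ independent of
$l$ and $m$,
\begin{equation}\label{eq:drift}
\begin{split}
\E[V_1(\cC_{j+1})\mid\mathcal F_j]&\le Ce^{l}\,V_1(S_j),\\
\E[V_2(S_{j+1})\mid\mathcal F_j]&\le Ce^{l}\,V_1(S_j)+Ce^{-l/2}\,V_2(S_j).
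\end{split}
\end{equation}
All clusters in the proof of this claim are taken off $D_j$. Every site $u'$
of $\cC_{j+1}\cup S_{j+1}$ lies in the cluster of some $u\in S_j$, and
$h(u')\le h(u)+l+R$. Let $\varrho_u$ be the largest distance from $u$ to a
site of its cluster. The sites and the pairs of sites of this cluster
contribute at most
\[
e^{h(u)+\epsilon|u|}\;e^{l+R}\,(2\varrho_u+1)^{2d}\,e^{3\epsilon\varrho_u}
\]
to $V_1(\cC_{j+1})$ and to $V_2(S_{j+1})$, respectively. By~\eqref{eq:decay},
this accounts for the terms $Ce^lV_1(S_j)$.

It remains to count the pairs $u+y,\,v+z\in S_{j+1}$ which lie in the distinct
clusters of two sites $u,v\in S_j$. By the BK inequality, this has conditional
probability at most $G(y)G(z)$. By~\eqref{eq:levels}, both $h(y)$ and $h(z)$
lie in $[l-R,l+R]$, so that
\[
h(y)\le\tfrac34h(y)+\tfrac34h(z)-\tfrac l2+R .
\]
These pairs therefore contribute at most
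\[
e^{R-l/2}\,V_2(S_j)\Bigl(\sum_yG(y)\,e^{\frac34h(y)+2\epsilon|y|}\Bigr)^2 .
\]
For small $\epsilon$ the last sum is finite by~\eqref{eq:interior}, and
\eqref{eq:drift} follows.

On $\{N>j\}$, each site of $S_j$ is at distance at least $m/2$ from some other
site of $S_j$. Hence $V_1(S_j)\le e^{-\epsilon m/2}V_2(S_j)$. Taking first $l$
and then $m$ large, we obtain
\[
\E[V_2(S_{j+1})\mid\mathcal F_j]\le\tfrac12V_2(S_j)\qquad\text{on }\{N>j\}.
\]
Consequently $\E\sum_{j=1}^NV_2(S_j)\le2\,\E V_2(S_1)$. Together
with~\eqref{eq:start} and the first line of~\eqref{eq:drift}, this
proves~\eqref{eq:goal}.

\subsection*{Properties B and C}
Cut an open self-avoiding path $0\to x$ at a lowest site. The BK inequality
gives $G(x)\le\sum_{y:\,h(y)\le0}G(y)\,g_\circ(x-y)$. Since
$S\subset\{h\le0\}$, it follows that for $0\le\theta<1$,
\[
\hat g_{(D,S)}(\theta t)\le|S|\,\hat G(\theta t)
\le(2m+1)^d\,\hat G(0)\,\hat g_\circ(\theta t).
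\]
This is~\textbf{B}. Finally, $G=g_{(\emptyset,\{0\})}$ and $r_\circ(0)=1$. With
positive probability the cluster of $0$ is exactly a given one of the
paths~\eqref{eq:short}. In the second exploration we then have $N=1$, and
$S_1$ consists of the endpoint of that path. This gives~\textbf{C}, and
completes the proof of Theorems~\ref{thm:OZ} and~\ref{thm:shape} for
percolation.

\end{document}
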